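\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{D}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\fk}{\mathfrak F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\bU}{\mathbf U}
\newcommand{\scal}{\mathrm{sc}}
\newcommand{\df}{\coloneqq}
\newcommand{\di}{\mathop{}\!\mathrm d}
\DeclareMathOperator{\conv}{co}
\DeclareMathOperator{\Mix}{Mix}
\DeclareMathOperator{\sign}{sign}

\title[Critical points of eigenvalue functionals]{Critical points of eigenvalue functionals via the mean value theorem}
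\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petrides and Tewodrose proved that a Clarke critical point of a finite combination of eigenvalues satisfies an Euler--Lagrange equation involving orthogonal eigenfunctions with controlled masses. We give a short proof of this theorem in its full generality, together with their formula for the one-sided derivatives of eigenvalues and their converse statement. Two applications of the mean value theorem on a segment replace both the asymptotic analysis of perturbed eigenfunctions and Ioffe's theory of approximate subdifferentials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Riemannian metric which is critical for a normalized eigenvalue carries a distinguished map whose coordinates are eigenfunctions. The model case goes back to Nadirashvili \cite{Nadi}, who obtained minimal immersions of surfaces into spheres in this way. Every result of this kind rests on a first variation formula at a possibly multiple eigenvalue. Such formulae are available in the following settings.

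\begin{itemize}
\item \textit{One Laplace or Steklov eigenvalue.} El Soufi and Ilias \cite{EI} work with analytic branches of eigenvalues. Fraser and Schoen \cite{FS} differentiate the eigenvalue at almost every point of a path of metrics, and then pass to the limit in the eigenfunctions.
\item \textit{Symmetric matrices and compact operators.} Clarke's generalized gradient \cite{Clarke} of an eigenvalue was studied by Cox \cite{Cox} and by Hiriart-Urruty and Lewis \cite{HUL}. Lewis \cite{Lewis} treated general functions of the spectrum of a symmetric matrix.
\item \textit{One eigenvalue of a bounded operator.} Vinokurov \cite{Vin1,Vin2} computed the Clarke subdifferential of an eigenvalue on the space of self-adjoint operators. The formula of \cite{Vin2} remains true at the edge of the essential spectrum, a situation that we do not consider.
\item \textit{Finite combinations of eigenvalues.} Petrides \cite{Pet1} related these functionals to minimal surfaces in ellipsoids. Petrides and Tewodrose \cite{PT} then dealt with an abstract Rayleigh quotient depending on a parameter in a Banach space. Their computation of the derivatives is also used in \cite{Pet2}.
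\end{itemize}

This paper is about the last setting. Let $\Omega$ be an open subset of a Banach space, let $\overline\lambda_k(x)$ be the rescaled eigenvalues of a Rayleigh quotient $\cR(x,\cdot)$ depending on $x\in\Omega$, and let
\[
\fk=F\circ(\overline\lambda_1,\ldots,\overline\lambda_N),\qquad F\in\mathcal C^1(\R^N).
\]
The main theorem of \cite{PT} says that if $0$ lies in the Clarke subdifferential of $\fk$ at $x$, then $x$ solves an Euler--Lagrange equation written with \textit{orthonormal} eigenfunctions. On each eigenspace, the weights of these eigenfunctions are averages of the corresponding partial derivatives of $F$. The precise statement is Theorem \ref{th:EL} below.

One cannot obtain this by adding up formulae for single eigenvalues, because the sum rule forgets orthogonality. For example, on symmetric $2\times2$ matrices, the subdifferential of $\lambda_1+\lambda_2$ at the identity is one point, whereas the sum of the two subdifferentials consists of all non-negative matrices of trace $2$.

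The proof in \cite{PT} starts from min-max estimates showing that the eigenvalues are locally Lipschitz. Their one-sided derivatives are then found by renormalizing the component of a perturbed eigenfunction orthogonal to the limiting eigenspace, bounding it by duality, and excluding a degenerate limit. Finally, the Clarke subdifferential is reached through Ioffe's approximate subdifferential \cite{Ioffe}. This involves restrictions to all finite-dimensional affine subspaces, the theorems of Rademacher and Fubini, and a weak* compactness argument. We simplify this scheme in three ways.

First, we test the perturbed eigenvalue equation against unperturbed eigenfunctions only. The orthogonal component then never appears, and the one-sided derivatives are read off from the single identity \eqref{eq:cross}: see Theorem \ref{th:der}.

Secondly, Rolle's argument bounds each difference quotient in Clarke's definition by an ordinary right derivative at an intermediate point. This derivative is given by one orthonormal family of eigenfunctions, which we only have to follow to the limit: see Proposition \ref{prop:clarke}. No subdifferential calculus is used.

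Thirdly, Lipschitz continuity is no longer needed in advance, and it follows from the argument. The only analytic preparation is the compactness of orthonormal families of eigenfunctions (Lemma \ref{lem:compact}). Two assumptions suffice, and they are implied by the seven assumptions of \cite{PT}.

\medskip

The ingredients are classical, and our contribution is to show that they are enough. Identity \eqref{eq:cross} is a finite-difference form of the Hellmann--Feynman formula, as in \cite{KP}. For the derivatives of a multiple eigenvalue under stronger regularity assumptions, see \cite{Kato,HR}. Lemma \ref{lem:rolle} is the usual mean value inequality for one-sided derivatives, and our use of it is close in spirit to the argument of \cite{FS} recalled above. The compactness lemma is standard; compare \cite[\S3.2]{PT} and \cite{Pet2}. The concluding steps, namely convex separation and the Mixing Lemma, are those of \cite{PT}, and we include their proofs.

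Section \ref{sec:prelim} contains two elementary lemmas. The theorem and its converse are proved in Section \ref{sec:theory}. Section \ref{sec:surfaces} illustrates them with the Laplacian on a surface.

\section{Preliminaries}\label{sec:prelim}

All vector spaces are real. We write $\conv$ for the convex hull, $\cG_k(E)$ for the set of $k$-dimensional subspaces of $E$, and $\langle\cdot,\cdot\rangle$ for the pairing between a Banach space $X$ and its dual $X^*$. By convention, $\sign 0=0$.

\subsection{Linear algebra}
For $d\in\R^m$, let $\Mix(d)$ be the convex hull of the vectors obtained by permuting the entries of $d$. A square matrix is doubly stochastic if its entries are non-negative and each row and each column has sum $1$. Birkhoff's theorem \cite[\S8.7]{HJ} states that such a matrix is a convex combination of permutation matrices.

The next statement is the non-trivial inclusion in \cite[Lemma 2.1]{PT}. The proof is a condensed version of the one given there.

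\begin{lemma}[Mixing Lemma]\label{lem:mix}
Let $E$ be an $m$-dimensional space with scalar product $(\cdot\,|\,\cdot)$, let $A$ be a bilinear map from $E\times E$ to a vector space, and let $d\in\R^m$. Consider finitely many orthonormal bases $(u^\alpha_k)_k$ of $E$ and numbers $t_\alpha\ge0$ with sum $1$. Then there are an orthonormal basis $(u_k)$ of $E$ and $\tilde d\in\Mix(d)$ such that
\begin{equation}\label{eq:mix}
\sum_\alpha t_\alpha\sum_{k=1}^m d_k\,A(u_k^\alpha,u_k^\alpha)=\sum_{k=1}^m\tilde d_k\,A(u_k,u_k).
\end{equation}
\end{lemma}

\begin{proof}
Let $(u_l)$ be an orthonormal basis which diagonalizes the symmetric form
\[
T(v,w)\df\sum_{\alpha,k}t_\alpha d_k\,(u_k^\alpha\,|\,v)(u_k^\alpha\,|\,w),
\]
and put $\tilde d_l\df T(u_l,u_l)$. Expanding each $u_k^\alpha$ in this basis turns the left-hand side of \eqref{eq:mix} into $\sum_{l,l'}T(u_l,u_{l'})A(u_l,u_{l'})$, which is the right-hand side. Moreover $\tilde d=Pd$, where the matrix $P_{lk}\df\sum_\alpha t_\alpha(u_k^\alpha\,|\,u_l)^2$ is doubly stochastic by Parseval's identity. Hence $\tilde d\in\Mix(d)$ by Birkhoff's theorem.
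\end{proof}

\subsection{Non-smooth analysis}
Let $\Omega$ be an open subset of a Banach space $X$ and let $\fk:\Omega\to\R$. For $x\in\Omega$ and $h\in X$, the right derivative, when it exists, and Clarke's generalized derivatives are
\begin{gather*}
\fk'_r(x;h)\df\lim_{t\downarrow0}\frac{\fk(x+th)-\fk(x)}{t},\\
\fk^\circ_+(x;h)\df\limsup_{y\to x,\ t\downarrow0}\frac{\fk(y+th)-\fk(y)}{t},\qquad
\fk^\circ_-(x;h)\df\liminf_{y\to x,\ t\downarrow0}\frac{\fk(y+th)-\fk(y)}{t}.
\end{gather*}
The Clarke subdifferential and superdifferential are
\begin{align*}
\partial_C^-\fk(x)&\df\{\zeta\in X^*:\langle\zeta,h\rangle\le\fk^\circ_+(x;h)\text{ for all }h\in X\},\\
\partial_C^+\fk(x)&\df\{\zeta\in X^*:\langle\zeta,h\rangle\ge\fk^\circ_-(x;h)\text{ for all }h\in X\}.
\end{align*}
The substitution $z=y+th$ gives $\fk^\circ_-(x;h)=-\fk^\circ_+(x;-h)$. Hence these two sets coincide, and we call them $\partial_C\fk(x)$. Replacing $\fk^\circ_\pm$ by $\fk'_r$ in their definitions gives the classical sets $\partial^-\fk(x)$ and $\partial^+\fk(x)$, both contained in $\partial_C\fk(x)$. The notion of criticality in \cite{PT} thus takes the following form.

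\begin{D}
A point $x\in\Omega$ is critical for $\fk$ if $0\in\partial_C\fk(x)$.
\end{D}

\begin{lemma}\label{lem:rolle}
Assume that $\fk$ is continuous and has right derivatives at every point and in every direction. If $t>0$ and the segment $[y,y+th]$ lies in $\Omega$, then there is $s\in[0,t)$ such that
\[
\frac{\fk(y+th)-\fk(y)}{t}\le\fk'_r(y+sh;h).
\]
\end{lemma}

\begin{proof}
Call $a$ the left-hand side. The continuous function $s\mapsto\fk(y+sh)-as$ has the same value at $0$ and at $t$. Its minimum over $[0,t]$ is therefore attained at some $s\in[0,t)$, where its right derivative is non-negative.
\end{proof}

\section{Theoretical part}\label{sec:theory}

\subsection{The Rayleigh quotient}
Let $\Omega$ be an open subset of a Banach space $X$, and let $(H,\|\cdot\|)$ be an infinite-dimensional Hilbert space. For each $x\in\Omega$ we are given quadratic forms $Q(x,\cdot)$ and $G(x,\cdot)$ on $H$, with symmetric bilinear forms $B(x,\cdot,\cdot)$ and $\Gamma(x,\cdot,\cdot)$. We set $\cR\df G/Q$. A subscript $x$ always denotes the derivative in the first variable.

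\subsubsection*{Assumptions}
\begin{enumerate}
\item[(H1)] For each $x\in\Omega$, the form $Q(x,\cdot)$ is positive definite, and $Q(x,u_n)\to0$ whenever $u_n\rightharpoonup0$ weakly in $H$. Moreover, for some $\theta=\theta(x)\ge0$,
\[
\cN(x,\cdot)\df\big(G(x,\cdot)+\theta\,Q(x,\cdot)\big)^{1/2}
\]
is a norm equivalent to $\|\cdot\|$.
\item[(H2)] For each $u\in H$, the functions $Q(\cdot,u)$ and $G(\cdot,u)$ are Fr\'echet differentiable on $\Omega$. The maps $Q_x,G_x:\Omega\times H\to X^*$ are continuous.
\end{enumerate}

\begin{rem}\label{rem:PT}
All the statements below are local, and assumptions (A)--(G) of \cite[\S3.1]{PT} imply (H1) and (H2) near any point $x_0$. Indeed, (A), (B) and (C) say that $Q(x,\cdot)$ is positive definite and that the $\cN(x,\cdot)$ are locally uniformly equivalent Hilbert norms on a common domain $H$. We take $\|\cdot\|=\cN(x_0,\cdot)$. Assumption (D), for a constant sequence of parameters, says that $H$ embeds compactly in a space normed by $Q(x,\cdot)^{1/2}$. This gives (H1).

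Assumption (E) is the differentiability in (H2). Assumption (F) gives the convergence of $G_x(x_n,u_n)$ and $Q_x(x_n,u_n)$ to $G_x(x,u)$ and $Q_x(x,u)$ as soon as $x_n\to x$, $\cN(x_n,u_n-u)\to0$ and $Q(x_n,u_n-u)\to0$. The last two conditions hold when $u_n\to u$ in $H$. For $\cN$, this is (C). For $Q$, note that (C) and (G) give $\|Q_x(y,w)\|_{X^*}\le C\|w\|^2$ for $y$ near $x$, so that $Q(x_n,w)\le Q(x,w)+C\|x_n-x\|_X\|w\|^2$.
\end{rem}

\subsubsection*{First consequences}
By (H1), the forms $B(x,\cdot,\cdot)$ and $\Gamma(x,\cdot,\cdot)$ are bounded, and $B(x,\cdot,\cdot)$ is represented on $(H,\cN(x,\cdot))$ by a compact, positive, injective operator. We apply the spectral theorem and the min-max principle to this operator. They show that the problem
\begin{equation}\label{eq:eig}
\Gamma(x,u,v)=\lambda\,B(x,u,v)\qquad\text{for all }v\in H
\end{equation}
has eigenvalues $\lambda_1(x)\le\lambda_2(x)\le\cdots\to+\infty$, repeated according to their finite multiplicities, and that
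\begin{equation}\label{eq:minmax}
\lambda_k(x)=\min_{E\in\cG_k(H)}\ \max_{u\in E\setminus\{0\}}\cR(x,u).
\end{equation}
The eigenspace of $\lambda_k(x)$ is denoted $E_k(x)$. Distinct eigenspaces are orthogonal for $B(x,\cdot,\cdot)$. The quotient rule gives
\begin{equation}\label{eq:Rx}
\cR_x(x,u)=\frac{G_x(x,u)-\lambda_k(x)\,Q_x(x,u)}{Q(x,u)}\qquad\text{for }u\in E_k(x)\setminus\{0\}.
\end{equation}

By (H2) and polarization, $B_x$ and $\Gamma_x$ are continuous on $\Omega\times H\times H$ and bilinear in the last two variables. Continuity at $(x,0,0)$ then gives a ball centered at $x$ on which $B_x(y,u,v)$ and $\Gamma_x(y,u,v)$ have norm at most a constant times $\|u\|\|v\|$. Hence, for $y$ in this ball,
\begin{equation}\label{eq:unif}
|B(y,u,v)-B(x,u,v)|+|\Gamma(y,u,v)-\Gamma(x,u,v)|\le C\|y-x\|_X\|u\|\|v\|.
\end{equation}

\subsubsection*{Notation for multiplicities}
We use the following notation.
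\begin{itemize}
\item $\mu_1(x)<\mu_2(x)<\cdots$ are the distinct eigenvalues.
\item $\aleph_i(x)\df\{k:\lambda_k(x)=\mu_i(x)\}$.
\item $i_k(x)$ is the index $i$ such that $k\in\aleph_i(x)$, and $p_k(x)\df k-\min\aleph_{i_k(x)}(x)+1$.
\item $\bU_m(x)$ is the set of $B(x,\cdot,\cdot)$-orthonormal families $(u_1,\ldots,u_m)$ such that $u_k\in E_k(x)$ for each $k$.
\end{itemize}
The set $\bU_m(x)$ is a non-empty compact subset of a finite-dimensional space.

\subsection{Continuity}

\begin{lemma}\label{lem:compact}
Each $\lambda_k$ is continuous. If $y_n\to x$ in $\Omega$ and $(u_k^n)_k\in\bU_m(y_n)$, then a subsequence of these families converges strongly in $H^m$ to an element of $\bU_m(x)$.
\end{lemma}

\begin{proof}
Test \eqref{eq:minmax} at $y_n$ with a subspace which is optimal at $x$. By \eqref{eq:unif}, this gives $\limsup_n\lambda_k(y_n)\le\lambda_k(x)$. With $\theta=\theta(x)$, \eqref{eq:unif} also gives
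\begin{equation}\label{eq:norm}
\lambda_k(y_n)+\theta=G(y_n,u_k^n)+\theta\,Q(y_n,u_k^n)=(1+o(1))\,\cN(x,u_k^n)^2.
\end{equation}
So $\lambda_k(y_n)$ and $u_k^n$ are bounded. Along a subsequence, $\lambda_k(y_n)\to\ell_k\le\lambda_k(x)$ and $u_k^n\rightharpoonup u_k$ for all $k\le m$, and $Q(x,u_k^n-u_k)\to0$ by (H1).

Thanks to \eqref{eq:unif}, the orthonormality relations and the equations \eqref{eq:eig} pass to the limit. Thus $u_1,\ldots,u_m$ are orthonormal eigenfunctions at $x$, with eigenvalues $\ell_1\le\cdots\le\ell_m$. Testing \eqref{eq:minmax} with the span of $u_1,\ldots,u_k$ gives $\lambda_k(x)\le\ell_k$. Hence $\ell_k=\lambda_k(x)$ and $(u_k)\in\bU_m(x)$.

Now \eqref{eq:norm} shows that $\cN(x,u_k^n)^2\to\lambda_k(x)+\theta=\cN(x,u_k)^2$, so the weak convergence is strong. Since the argument applies to any subsequence of $(y_n)$, each $\lambda_k$ is continuous.
\end{proof}

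\subsection{One-sided derivatives}
The following is the differentiability theorem of \cite[\S3.3]{PT}.

\begin{theorem}\label{th:der}
Let $x\in\Omega$ and $h\in X$. For $u,v\in E_k(x)$, set
\[
\cB_k(u,v)\df\langle\Gamma_x(x,u,v)-\lambda_k(x)B_x(x,u,v),h\rangle.
\]
\begin{enumerate}
\item Let $m\ge1$, $t_n\downarrow0$ and $y_n=x+t_nh+o(t_n)$. There are a subsequence and a family $(u_k)\in\bU_m(x)$ such that, for all $k\le m$,
\[
\nu_k\df\lim_{n\to\infty}\frac{\lambda_k(y_n)-\lambda_k(x)}{t_n}=\langle\cR_x(x,u_k),h\rangle.
\]
Members of this family which lie in the same eigenspace $E_k(x)$ are also orthogonal for $\Gamma(x,\cdot,\cdot)$ and for $\cB_k$.
\item For every $k\ge1$ and every curve $y$ with $y(0)=x$ and $y'(0)=h$,
\begin{equation}\label{eq:der}
\lim_{t\downarrow0}\frac{\lambda_k(y(t))-\lambda_k(x)}{t}=\min_{E\in\cG_{p_k(x)}(E_k(x))}\ \max_{u\in E\setminus\{0\}}\langle\cR_x(x,u),h\rangle.
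\end{equation}
In particular, $[\lambda_k]'_r(x;h)$ exists and equals the right-hand side.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1.} We prove (1). By Lemma \ref{lem:compact}, along a subsequence there are $(u_k^n)\in\bU_m(y_n)$ converging to some $(u_k)\in\bU_m(x)$. Fix $k\le m$ and $v\in E_k(x)$, and consider the real function
\[
w\longmapsto\Gamma(w,u_k^n,v)-\lambda_k(x)B(w,u_k^n,v).
\]
It vanishes at $x$, by the equation of $v$. At $y_n$ it equals $(\lambda_k(y_n)-\lambda_k(x))B(y_n,u_k^n,v)$, by the equation of $u_k^n$. The mean value theorem gives $w_n\in[x,y_n]$ such that
\begin{equation}\label{eq:cross}
\begin{split}
&\frac{\lambda_k(y_n)-\lambda_k(x)}{t_n}\,B(y_n,u_k^n,v)\\
&\qquad=\Big\langle\Gamma_x(w_n,u_k^n,v)-\lambda_k(x)B_x(w_n,u_k^n,v),\frac{y_n-x}{t_n}\Big\rangle.
\end{split}
\end{equation}
The right-hand side tends to $\cB_k(u_k,v)$ by (H2), and $B(y_n,u_k^n,v)\to B(x,u_k,v)$ by \eqref{eq:unif}. The choice $v=u_k$ shows that $\nu_k$ exists and equals $\cB_k(u_k,u_k)$, which is $\langle\cR_x(x,u_k),h\rangle$ by \eqref{eq:Rx}. For a general $v\in E_k(x)$ we then get
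\begin{equation}\label{eq:diag}
\cB_k(u_k,v)=\nu_k\,B(x,u_k,v).
\end{equation}
The orthogonality statements follow from \eqref{eq:eig} and \eqref{eq:diag}.

\smallskip
\textbf{Step 2.} We prove (2). Let $i=i_k(x)$ and $t_n\downarrow0$, and apply Step 1 with $y_n=y(t_n)$ and $m=\max\aleph_i(x)$. By \eqref{eq:diag}, $(u_l)_{l\in\aleph_i(x)}$ is an orthonormal basis of $E_k(x)$ which diagonalizes $\cB_k$, with eigenvalues $\nu_l$. These are non-decreasing in $l\in\aleph_i(x)$, because the difference quotients are. So $\nu_k$ is the $p_k(x)$-th eigenvalue of $\cB_k$. By \eqref{eq:Rx} and the min-max principle in $E_k(x)$, it is the right-hand side of \eqref{eq:der}. This value does not depend on $(t_n)$ or on the subsequence, so the full limit exists.
\end{proof}

\subsection{Combinations of eigenvalues}
Let $F\in\mathcal C^1(\R^N)$ and $\fk\df F\circ(\lambda_1,\ldots,\lambda_N)$. Put $d_k(x)\df\partial_kF(\lambda_1(x),\ldots,\lambda_N(x))$ for $k\le N$, and $d_k(x)\df0$ for $k>N$. For $\mathbf u=(u_k)\in\bU_N(x)$, define
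\[
\xi(x,\mathbf u)\df\sum_{k=1}^Nd_k(x)\,\cR_x(x,u_k)\in X^*.
\]

\begin{prop}\label{prop:clarke}
The function $\fk$ is locally Lipschitz, and for every $x\in\Omega$,
\[
\partial_C\fk(x)\subset C_N(x)\df\conv\{\xi(x,\mathbf u):\mathbf u\in\bU_N(x)\}.
\]
\end{prop}

\begin{proof}
We use two facts.
\begin{enumerate}
\item[(a)] For all $y\in\Omega$ and $h\in X$, the derivative $\fk'_r(y;h)$ exists and equals $\langle\xi(y,\mathbf u),h\rangle$ for some $\mathbf u\in\bU_N(y)$.
\item[(b)] If $y_n\to x$ and $\mathbf u^n\in\bU_N(y_n)$, then a subsequence of $\xi(y_n,\mathbf u^n)$ converges in $X^*$ to $\xi(x,\mathbf u)$ for some $\mathbf u\in\bU_N(x)$.
\end{enumerate}
Fact (a) follows from Theorem \ref{th:der} and the differentiability of $F$. Fact (b) follows from Lemma \ref{lem:compact}, \eqref{eq:Rx}, (H2) and the continuity of the $d_k$.

By (b), $\|\xi(y,\mathbf u)\|_{X^*}$ is bounded for $y$ in some ball centered at $x$ and $\mathbf u\in\bU_N(y)$. By (a) and Lemma \ref{lem:rolle}, $\fk$ is Lipschitz on this ball.

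Let $h\in X$, and choose $x_n\to x$ and $t_n\downarrow0$ realizing the upper limit $\fk^\circ_+(x;h)$. Lemma \ref{lem:rolle} and (a) give $y_n\in[x_n,x_n+t_nh]$ and $\mathbf u^n\in\bU_N(y_n)$ such that
\[
\frac{\fk(x_n+t_nh)-\fk(x_n)}{t_n}\le\fk'_r(y_n;h)=\langle\xi(y_n,\mathbf u^n),h\rangle.
\]
Since $y_n\to x$, (b) yields
\begin{equation}\label{eq:support}
\fk^\circ_+(x;h)\le\sup_{\eta\in C_N(x)}\langle\eta,h\rangle\qquad\text{for all }h\in X.
\end{equation}

By \eqref{eq:Rx}, $\xi(x,\mathbf u)$ is a polynomial function of $\mathbf u$. So $C_N(x)$ is the convex hull of a compact subset of a finite-dimensional subspace of $X^*$, and it is compact by Carath\'eodory's theorem. If $\zeta\notin C_N(x)$, the Hahn--Banach separation theorem for the weak* topology gives $h\in X$ with $\langle\zeta,h\rangle>\sup_{\eta\in C_N(x)}\langle\eta,h\rangle$. By \eqref{eq:support}, $\zeta\notin\partial_C\fk(x)$.
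\end{proof}

\subsection{The Euler--Lagrange equation}
Let $\scal:\Omega\to(0,+\infty)$ be a $\mathcal C^1$ scaling function. The pair $(Q,\scal\cdot G)$ still satisfies (H1) and (H2), because $G$ is continuous on $\Omega\times H$ by \eqref{eq:unif}. Its Rayleigh quotient is $\overline\cR\df\scal\cdot\cR$, its eigenvalues are $\overline\lambda_k\df\scal\cdot\lambda_k$, and its eigenspaces are unchanged. For $u\in E_k(x)\setminus\{0\}$,
\begin{equation}\label{eq:Rbar}
\frac{\overline\cR_x(x,u)}{\scal(x)}=\cR_x(x,u)+\lambda_k(x)\,\frac{\scal_x(x)}{\scal(x)}.
\end{equation}
From now on, $\fk\df F\circ(\overline\lambda_1,\ldots,\overline\lambda_N)$. Accordingly, $d_k(x)\df\partial_kF(\overline\lambda_1(x),\ldots,\overline\lambda_N(x))$ for $k\le N$ and $d_k(x)\df0$ for $k>N$. We set
\[
S(x)\df\sum_{k=1}^Nd_k(x)\lambda_k(x),\qquad c(x)\df\sign S(x),\qquad J\df\max\aleph_{i_N(x)}(x),
\]
and we write $d_{\aleph_i(x)}$ for the tuple $(d_k(x))_{k\in\aleph_i(x)}$. We can now prove the main theorem of \cite[\S3.6]{PT}.

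\begin{theorem}\label{th:EL}
Let $x\in\Omega$ be critical for $\fk$.
\begin{enumerate}
\item[(A)] There are $(u_k)\in\bU_J(x)$ and $\tilde d\in\prod_{i=1}^{i_N(x)}\Mix(d_{\aleph_i(x)})$ such that
\begin{equation}\label{eq:EL}\tag{EL}
\sum_{k=1}^J\tilde d_k\,G_x(x,u_k)+\frac{\scal_x(x)}{\scal(x)}\,S(x)=\sum_{k=1}^J\tilde d_k\,\lambda_k(x)\,Q_x(x,u_k).
\end{equation}
\item[(B)] There are a $B(x,\cdot,\cdot)$-orthogonal family $(\phi_k)_{k\le J}$ with $\phi_k\in E_k(x)$, and $(\eps_k)\in\{0,\pm1\}^J$, such that
\begin{equation}\label{eq:rEL}\tag{r-EL}
\sum_{k=1}^J\eps_k\,G_x(x,\phi_k)+\frac{\scal_x(x)}{\scal(x)}\,c(x)=\sum_{k=1}^J\eps_k\,\lambda_k(x)\,Q_x(x,\phi_k).
\end{equation}
\item[(C)] For all $k\le J$, one has $Q(x,\phi_k)=|\tilde d_k|$ if $S(x)=0$, and $Q(x,\phi_k)=|\tilde d_k|/|S(x)|$ otherwise.
\item[(D)] If $i\le i_N(x)$ and $d_k(x)>0$ for all $k\in\aleph_i(x)$, then $\tilde d_k>0$ and $\eps_k=1$ for all $k\in\aleph_i(x)$.
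\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:clarke} to $\overline\cR$, and complete each family of $\bU_N(x)$ to a family of $\bU_J(x)$. We obtain finitely many $(u_k^\alpha)_k\in\bU_J(x)$ and numbers $t_\alpha\ge0$ with sum $1$ such that
\[
\sum_\alpha t_\alpha\sum_{k=1}^Jd_k(x)\,\overline\cR_x(x,u_k^\alpha)=0.
\]
Set $A_i\df\Gamma_x(x,\cdot,\cdot)-\mu_i(x)B_x(x,\cdot,\cdot)$. By \eqref{eq:Rbar} and \eqref{eq:Rx}, the previous equality reads
\[
\sum_{i=1}^{i_N(x)}\ \sum_\alpha t_\alpha\sum_{k\in\aleph_i(x)}d_k(x)\,A_i(u_k^\alpha,u_k^\alpha)+\frac{\scal_x(x)}{\scal(x)}\,S(x)=0.
\]
For each $i$, apply Lemma \ref{lem:mix} to $A_i$ on the eigenspace of $\mu_i(x)$. The resulting bases together form an element of $\bU_J(x)$, and we get \eqref{eq:EL}.

Let $\rho\df|S(x)|$ if $S(x)\ne0$, and $\rho\df1$ otherwise. Put $\eps_k\df\sign\tilde d_k$ and $\phi_k\df(|\tilde d_k|/\rho)^{1/2}u_k$. Then (C) holds, and dividing \eqref{eq:EL} by $\rho$ gives \eqref{eq:rEL}. Finally, (D) holds because each $\tilde d_k$ with $k\in\aleph_i(x)$ is a convex combination of the entries of $d_{\aleph_i(x)}$.
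\end{proof}

The converse statement of \cite[\S3.6]{PT} follows directly from \eqref{eq:der}, with explicit weights.

\begin{theorem}\label{th:converse}
Let $x\in\Omega$. For $1\le j\le l$, let $\delta_j\in\R$ and $\phi_j\in E_{k_j}(x)\setminus\{0\}$ satisfy
\begin{equation}\label{eq:conv}
\sum_{j=1}^l\delta_j\,\cR_x(x,\phi_j)+\frac{\scal_x(x)}{\scal(x)}\sum_{j=1}^l\delta_j\,\lambda_{k_j}(x)=0.
\end{equation}
Let $a_j$ and $b_j$ be the least and the greatest index $k$ with $\lambda_k(x)=\lambda_{k_j}(x)$. Put $(\kappa_j^+,\kappa_j^-)\df(a_j,b_j)$ if $\delta_j\ge0$, and $(\kappa_j^+,\kappa_j^-)\df(b_j,a_j)$ otherwise. Let $N\df\max_jb_j$, and let $F^\pm\in\mathcal C^1(\R^N)$ be any functions such that
\[
\partial_kF^\pm(\overline\lambda_1(x),\ldots,\overline\lambda_N(x))=\sum_{j\,:\,\kappa_j^\pm=k}\delta_j\qquad\text{for }1\le k\le N.
\]
Then $\fk^\pm\df F^\pm\circ(\overline\lambda_1,\ldots,\overline\lambda_N)$ satisfies $0\in\partial^\pm\fk^\pm(x)$. In particular, $x$ is critical for $\fk^\pm$.
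\end{theorem}

\begin{proof}
Let $h\in X$. By \eqref{eq:der}, the numbers $[\overline\lambda_{a_j}]'_r(x;h)$ and $[\overline\lambda_{b_j}]'_r(x;h)$ are the minimum and the maximum of $\langle\overline\cR_x(x,\cdot),h\rangle$ on $E_{k_j}(x)\setminus\{0\}$. Therefore
\[
[\fk^+]'_r(x;h)=\sum_{j=1}^l\delta_j\,[\overline\lambda_{\kappa_j^+}]'_r(x;h)\le\sum_{j=1}^l\delta_j\,\langle\overline\cR_x(x,\phi_j),h\rangle=0,
\]
where the last equality comes from \eqref{eq:Rbar} and \eqref{eq:conv}. For $\fk^-$ the inequality is reversed.
\end{proof}

\section{Laplace functionals on a closed surface}\label{sec:surfaces}

By Remark \ref{rem:PT}, the results above can be used wherever their counterparts are used in \cite{PT}. We recall the basic example.

Let $\Sigma$ be a closed, connected, smooth surface. Let $X$ be the space of symmetric $2$-tensors of class $\mathcal C^m$, $m\ge2$, and let $\Omega\subset X$ be the open set of Riemannian metrics. Take $H=H^1(\Sigma)$ and
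\[
Q(g,u)=\int_\Sigma u^2\di v_g,\qquad G(g,u)=\int_\Sigma|du|_g^2\di v_g,\qquad\scal(g)=v_g(\Sigma).
\]
Assumption (H1) follows from Rellich's theorem. Assumption (H2) holds because both integrands are quadratic in $(u,du)$, with coefficients that are smooth functions of the value of $g$ at each point. If we identify a tensor $T$ with the linear form $h\mapsto\int_\Sigma\langle T,h\rangle_g\di v_g$, then
\[
Q_g(g,u)=\tfrac12u^2g,\qquad G_g(g,u)=\tfrac12|du|_g^2\,g-du\otimes du,\qquad\scal_g(g)=\tfrac12g.
\]
The tensor $G_g(g,u)$ is trace-free. At a critical metric, the trace and the trace-free part of \eqref{eq:rEL} are therefore
\[
\sum_{k=1}^J\eps_k\lambda_k(g)\,\phi_k^2=\frac{c(g)}{v_g(\Sigma)},\qquad\sum_{k=1}^J\eps_k\,d\phi_k\otimes d\phi_k=\frac12\Big(\sum_{k=1}^J\eps_k|d\phi_k|_g^2\Big)g.
\]
Thus the $L^2$-orthogonal eigenfunctions $\phi_k$ map $\Sigma$ into a quadric, and this map is weakly conformal for the form $\sum_k\eps_k\,dz_k^2$. These are the equations found in \cite{Pet1} and \cite[\S4.1]{PT}.

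\end{document}
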